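\documentclass[onecolumn,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Hn}{\mathsf{H}_{n}}
\newcommand{\Ln}{\mathsf{L}_{n}}
\newcommand{\Hb}{H_{\mathrm{b}}}
\newcommand{\dU}{d_{\mathrm{U}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\fa}{\trianglelefteq}
\allowdisplaybreaks[1]

\begin{document}
\title{Asymptotically Lossless Division of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li showed that no non-constant discrete random variable can be rewritten
injectively as $n$ i.i.d. pieces for every $n$, and that a non-injective
division is possible at the price of a multiplicative and an additive gap
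in entropy. We show that i.i.d. sequences are asymptotically infinitely
divisible in the original, injective sense. For every $Y$ with at least one
bit of min-entropy and all $m,n$, the i.i.d. sequence $Y^{m}$ is a function
of i.i.d. pieces $Z_{1},\ldots,Z_{n}$ with
$H(Z^{n}|Y^{m})\le Cn^{2}e^{-c\sqrt{m/n}}H(Y)$, where $C,c$ are universal.
The proof has two parts. First, for an arbitrary random variable $X$, we
express the least entropy of a piece through a new order on information
spectra, with an error $O((1+h)^{4}2^{-h})$, where $h=H_{\infty}(X)/n$. The
factor $2^{-h}$ is optimal. Second, we prove a version of Kolmogorov's
uniform theorem for $n$-th roots: every $m$-fold convolution power on the
real line is within uniform distance $Cne^{-c\sqrt{m/n}}$ of an $n$-fold
convolution power. For fixed $n$ not dividing $m$, we show that the optimal
rate in both uniform theorems is $\exp(-m^{1/2+o(1)})$. In comparison, the
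optimal rate for infinitely divisible approximation is Arak's $m^{-2/3}$.
\end{abstract}

\begin{IEEEkeywords}
Infinite divisibility, information spectrum, Kolmogorov's uniform theorem,
fractional convolution powers, bin packing.
\end{IEEEkeywords}

\section{Introduction}

Can an odd number of flips of a biased coin be cut into two independent and
identically distributed halves, without adding any information? The obvious
method adds one more flip. This paper shows that the added information can
be made exponentially small in the number of flips, and that a similar
statement holds uniformly over sources.

The corresponding question for sums is classical. Kolmogorov
\cite{kolmogorov} proved that the distribution of a sum of $m$ i.i.d. real
random variables approaches the class of infinitely divisible distributions
in the uniform metric, at a rate that does not depend on the summands. Arak
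\cite{arak1,arak2} showed that the optimal rate is $m^{-2/3}$.

Li \cite{li} carried this question over to information theory. He called $X$
\emph{informationally infinitely divisible} if, for every $n$, it is an
injective function of $n$ i.i.d. random variables, and he proved that no
non-constant discrete $X$ has this property. He then dropped injectivity and
studied
\[
\Hn(X):=\inf\big\{H(Z_{1}):\,Z_{1},\ldots,Z_{n}\text{ i.i.d.},\ X=f(Z_{1},\ldots,Z_{n})\text{ for some }f\big\}.
\]
The failure of injectivity is measured by the \emph{loss}
$H(Z^{n}|X)=nH(Z_{1})-H(X)$, whose infimum is
\[
\Delta_{n}(X):=n\Hn(X)-H(X).
\]
If the loss is $\Delta$, then the most likely value of $Z^{n}$ given $X$ is
correct with probability at least $2^{-\Delta}$. A vanishing loss therefore
means that $f$ is injective outside an event of vanishing probability.

Li proved that $\Hn(X)\le\frac{e}{e-1}H(X)/n+2.43$ for every $X$. When the
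information spectrum of $X$ is infinitely divisible (such an $X$ is called
\emph{spectral infinitely divisible}, or SID), he obtained
$\Delta_{n}(X)\le2.43n$. For an i.i.d. sequence $Y^{m}$, $m\ge2$, his
analogue of Kolmogorov's theorem gives
\begin{equation}
\Delta_{n}(Y^{m})\le4.71\sqrt{m\log m}\,H(Y)+2.43n.\label{eq:li}
\end{equation}
Padding the sequence to a length divisible by $n$ gives
$\Delta_{n}(Y^{m})\le(n-1)H(Y)$. None of these bounds tends to zero, so they
leave open whether information is divisible in the original sense even
approximately.

Our main result (Theorem \ref{thm:iid}) is that it is. For every $Y$ with
min-entropy $H_{\infty}(Y)\ge1$ and all $m,n$,
\begin{equation}
\Delta_{n}(Y^{m})\le Cn^{2}e^{-c\sqrt{m/n}}\,H(Y),\label{eq:main}
\end{equation}
where $C,c>0$ are universal. The pieces are exactly i.i.d., and $Y^{m}$ is
recovered with zero error. For any fixed source $Y$, the loss decays
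exponentially in $m/n$, and it vanishes even with $c_{Y}m/\log m$ pieces.

The square root in \eqref{eq:main} is necessary. For fixed $n$,
\eqref{eq:main} gives a vanishing loss for entropies as large as
$H(Y)=\exp(c_{n}\sqrt{m})$. On the other hand, whenever $n<m$ does not
divide $m$, some source with $H(Y)\le\exp(C\sqrt{m\log m})$ has a loss of at
least one bit (Theorem \ref{thm:converse}).

To prove \eqref{eq:main}, we have to remove the additive gap $2.43$, and we
do so for every random variable. We introduce an order $\fa$ on
distributions over $[0,\infty)$, called \emph{fractional aggregation}, which
is more restrictive than stochastic dominance. Let $F_{\iota_{X}}$ be the
information spectrum of $X$, let $E(F)$ be the mean of a distribution $F$
over $[0,\infty)$, and put
\begin{equation}
\Ln(X):=\inf\big\{E(F):\,F^{*n}\fa F_{\iota_{X}}\big\}.\label{eq:Ln}
\end{equation}
Theorem \ref{thm:exact} states that, with $h=H_{\infty}(X)/n$,
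\begin{equation}
\Ln(X)\le\Hn(X)\le\Ln(X)+C(1+h)^{4}2^{-h}.\label{eq:exact}
\end{equation}
The factor $2^{-h}$ cannot be improved. In particular, SID random variables
of large min-entropy can be divided with an exponentially small loss.

We next describe some consequences, and the relation to earlier work.

\subsection{Roots of Convolution Powers}

The other ingredient of \eqref{eq:main} is a construction of approximate
fractional convolution powers. It gives a result in classical probability.
For $n<m$ not dividing $m$, Theorems \ref{thm:kolmogorov} and
\ref{thm:converse} show that
\begin{equation}
e^{-C\sqrt{m\log m}}\le\sup_{F}\inf_{G}\dU(F^{*m},G^{*n})\le Cne^{-c\sqrt{m/n}},\label{eq:kolm}
\end{equation}
where $F,G$ range over all distributions on $\mathbb{R}$ and $\dU$ is the
uniform metric. The best earlier upper bound that we know is $O(m^{-2/3})$,
which follows from Arak's theorem. In free probability, convolution powers
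of every real order $t\ge1$ exist \cite{nica}. In classical probability they
need not exist, and \eqref{eq:kolm} measures how nearly they do.

\subsection{Component Analysis and Distributed Storage}

The quantity $\Hn(X)$ is the optimal value of the i.i.d. component analysis
problem in \cite[Section VII]{li}. The relaxation proposed there uses
stochastic dominance in place of $\fa$ and is accurate to $2.43$ bits,
whereas \eqref{eq:Ln} is asymptotically exact. The same quantity is the
entropy per node in Li's distributed storage problem, and the entropy per
generator in his distributed random number generation problem. By
\eqref{eq:main}, requiring independent and identically distributed shares of
a long i.i.d. data set costs $o(1)$ bits in total.

\subsection{Related Work}

The bound \eqref{eq:li} has a multiplicative gap that is uniform in $n$, and
the conjecture in \cite{li} on its optimal form concerns that uniform
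regime. Our bound \eqref{eq:main} is useful for $n$ up to about
$m/\log^{2}m$, and it does not address that conjecture.

Aggregation is also the basis of minimum-entropy coupling. Majorization and
the information spectrum determine the optimal entropy of a coupling up to a
constant \cite{li2,compton1,shkel}. Compton \cite{compton2} obtained an
approximation scheme using ideas from scheduling, and the approximation
complexity is studied further in \cite{complexity}. The additional
difficulty here is that the solution must be a product distribution. We take
the use of geometric distributions from \cite{li2}.

The proof of \eqref{eq:exact} draws on bin packing. We use the configuration
linear program \cite{gilmore}, its description by intervals
\cite{carvalho}, and superadditive dual functions (compare \cite{fekete}).
Our rounding uses the three-permutation bound of Bohus \cite{bohus}, which
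Eisenbrand, P\'alv\"olgyi and Rothvoss \cite{epr} connected to the
3-partition problem. The resulting logarithmic error is of the same order as
in \cite{hoberg}. Lemma \ref{lem:overlap} is a finite form of the entropy
criterion for random walks of Derriennic \cite{derriennic} and Kaimanovich
and Vershik \cite{kv}. We prove every statement of this kind that we use.

\subsection*{Notations}

Entropy is in bits, $\log$ is to base $2$, and $\Hb$ is the binary entropy
function. The random variables $X,Y$ to be divided are discrete and have
finite entropy. We write $p_{X}$ for the pmf of $X$,
$\iota_{X}(x):=-\log p_{X}(x)$, and $H_{\infty}(X):=\min_{x}\iota_{X}(x)$.
The \emph{information spectrum} $F_{\iota_{X}}$ is the distribution of
$\iota_{X}(X)$. We also denote it by $F_{p}$, where $p=p_{X}$. Its mean is
$H(X)$, and the product pmf $p^{\times n}$ has spectrum $F_{p}^{*n}$. We
write $r\sqsubseteq p$ if $p$ is an \emph{aggregation} of $r$, that is, if
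$f(Z)\sim p$ for $Z\sim r$ and some function $f$.

We treat distributions as measures. The set of distributions over
$[0,\infty)$ is $\mathcal{P}_{+}$, the point mass at $y$ is $\delta_{y}$,
and $F^{*0}:=\delta_{0}$. Unlike in \cite{li}, an inequality $G\le F$
between measures means that $F-G$ is a nonnegative measure. The uniform
metric $\dU$ is the supremum distance between cdf's, and $\dTV$ is the total
variation distance. The pmf $\mathrm{Geom}(\gamma)$ is
$i\mapsto\gamma(1-\gamma)^{i-1}$, $i\ge1$. The spectrum of
$\mathrm{Geom}(1/2)$ is denoted by $\Gamma$, so $\Gamma\{i\}=2^{-i}$ and
$E(\Gamma)=2$. The letters $C,c$ denote positive universal constants that
may change from line to line.

\section{Fractional Aggregation of Information Spectra}

We think of $F\in\mathcal{P}_{+}$ as a pmf with $2^{s}dF(s)$ atoms of
probability $2^{-s}$, where the number of atoms need not be an integer.

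\begin{defn}
Let $\Phi$ be the set of functions $\phi:[0,1]\to[0,\infty)$ with
$\phi(u)+\phi(v)\le\phi(u+v)$ whenever $u+v\le1$. For
$F\in\mathcal{P}_{+}$, let
\[
\langle F,\phi\rangle:=\int2^{s}\phi(2^{-s})\,dF(s).
\]
We say that $F_{2}$ is a \emph{fractional aggregation} of $F_{1}$, written
$F_{1}\fa F_{2}$, if $\langle F_{1},\phi\rangle\le\langle F_{2},\phi\rangle$
for all $\phi\in\Phi$.
\end{defn}

Every $\phi\in\Phi$ is non-decreasing, and satisfies $\phi(0)=0$ and
$\phi(u)\le\phi(1)/\lfloor1/u\rfloor\le2u\phi(1)$. Hence the integral is
finite. For a pmf $p$, we have
$\langle F_{p},\phi\rangle=\sum_{x}\phi(p(x))$.

\begin{lem}\label{lem:geom}
If $W\in[0,1]$ is a random variable with mean $v$ and $\phi\in\Phi$, then
$\sum_{i\ge1}\phi(2^{-i}v)\le\mathbf{E}[\phi(W)]$.
\end{lem}
\begin{IEEEproof}
Assume $v>0$. The numbers $\psi_{i}:=\phi(2^{-i}v)/(2^{-i}v)$ are
nonnegative and non-increasing. Let $W_{0}:=0$, and for $i\ge1$ let $W_{i}$
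be $W$ rounded down to a multiple of $2^{-i}v$. Then $W_{i}-W_{i-1}$ is a
nonnegative integer multiple of $2^{-i}v$, so
$\phi(W)\ge\sum_{i=1}^{I}(W_{i}-W_{i-1})\psi_{i}$ for every $I$. Also
$\mathbf{E}[W_{i}]\ge v-2^{-i}v=\sum_{j=1}^{i}2^{-j}v$. Summation by parts
gives $\mathbf{E}[\phi(W)]\ge\sum_{i=1}^{I}2^{-i}v\psi_{i}$.
\end{IEEEproof}

\begin{prop}\label{prop:basic}
The relation $\fa$ is transitive and has the following properties.
\begin{itemize}
\item (Aggregation) If $r\sqsubseteq p$, then $F_{r}\fa F_{p}$.
\item (Dominance) If $F_{1}\fa F_{2}$, then $F_{1}$ stochastically dominates
$F_{2}$.
\item (Convolution) If $F_{1}\fa F_{2}$, then $F_{1}*F\fa F_{2}*F$ for any
$F\in\mathcal{P}_{+}$.
\item (Absorption) $F*\Gamma\fa\delta_{0}$ for any $F\in\mathcal{P}_{+}$.
\end{itemize}
\end{prop}
\begin{IEEEproof}
The first property follows from superadditivity and monotonicity. For the
second, take $\phi(u)=u\mathbf{1}\{u\ge2^{-s}\}$. For the third, note that
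$\langle F_{i}*F,\phi\rangle=\int2^{s}\langle F_{i},\phi(2^{-s}\,\cdot)\rangle\,dF(s)$
and $\phi(2^{-s}\,\cdot)\in\Phi$. For the fourth, Lemma \ref{lem:geom} with
$W\in\{0,1\}$ of mean $2^{-s}$ gives
$\langle\delta_{s}*\Gamma,\phi\rangle=2^{s}\sum_{i}\phi(2^{-s-i})\le\phi(1)$,
and we integrate over $s$.
\end{IEEEproof}
\medskip

The converse of the dominance property fails. For example,
$\delta_{s+1/2}\fa\delta_{s}$ is false for every $s$, as the function
$\phi(u)=\lfloor2^{s+1/2}u\rfloor$ shows. This reflects the fact that an
atom cannot be tiled by atoms that are $\sqrt{2}$ times smaller.

The next proposition replaces a distribution by a true information spectrum.
Its first step is the construction of \cite[Proposition 7]{li}.

\begin{prop}\label{prop:pmf}
If $F$ is supported on $[h,\infty)$, $h\ge0$, then there is a pmf $r$ with
$F_{r}\fa F$ and $H(r)\le E(F)+C(1+h)2^{-h}$.
\end{prop}
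\begin{IEEEproof}
Let $u:(0,\infty)\to[0,2^{-h}]$ be the non-increasing rearrangement of
$s\mapsto2^{-s}$ under the measure $2^{s}dF(s)$. Thus
$\int_{0}^{\infty}g(u(x))dx=\int2^{s}g(2^{-s})dF(s)$ for measurable $g\ge0$
with $g(0)=0$. The numbers $a_{j}:=\int_{j-1}^{j}u(x)dx$, $j\ge1$, form a
pmf $a$. With $a_{0}:=1$, we have $a_{j+1}\le u(x)\le a_{j-1}$ on $(j-1,j)$.
Hence $E(F)\ge\sum_{j}a_{j}\log(1/a_{j-1})$. The log sum inequality, applied
to the terms $j\ge2$, gives
\[
H(a)\le E(F)+\sum_{j\ge1}a_{j}\log\frac{a_{j-1}}{a_{j}}\le E(F)+\Hb(a_{1}).
\]
Let $v_{j}:=a_{j}-a_{j+1}$. Obtain $r$ by cutting each $a_{j}$ into
$a_{j+1}$ and the pieces $2^{-i}v_{j}$, $i\ge1$. Since
$\sum_{j\ge1}v_{j}=a_{1}\le2^{-h}$, this adds at most $\Hb(a_{1})+2a_{1}$
bits, which proves the entropy bound. By Lemma \ref{lem:geom},
\[
\int_{j-1}^{j}\phi(u(x))dx\ge\phi(a_{j+1})+\int_{j-1}^{j}\phi(u(x)-a_{j+1})dx\ge\phi(a_{j+1})+\sum_{i\ge1}\phi(2^{-i}v_{j}).
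\]
Summing over $j$ gives $F_{r}\fa F$.
\end{IEEEproof}
\medskip

We can also move a distribution onto a lattice.

\begin{prop}\label{prop:grid}
For $F\in\mathcal{P}_{+}$ and $\tau>0$, there is $F'\fa F$ supported on
$\{0,\tau,2\tau,\ldots\}$ with $E(F')\le E(F)+4\max\{\tau,\sqrt{\tau}\}$.
\end{prop}
\begin{IEEEproof}
Given $u\in(0,1]$, let $v$ be the largest number of the form $2^{-j\tau}$,
$j\in\mathbb{Z}_{\ge0}$, with $v\le u$. Cut $u$ into $\lfloor u/v\rfloor$
copies of $v$ and a remainder, which is at most $u/2$. If $\tau\ge1$, the
proportions of this cut have entropy at most $\log(2^{\tau}+1)\le2\tau$. If
$\tau<1$, there is one copy of $v$ and the remainder is at most $\tau u$, so
the entropy is at most $2\sqrt{\tau}$, because $\Hb(x)\le2\sqrt{x}$.
Repeating the cut on the remainder, we write $u=\sum_{i}u_{i}$ with each
$u_{i}$ of the form $2^{-j\tau}$. By the chain rule, $(u_{i}/u)_{i}$ has
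entropy at most $4\max\{\tau,\sqrt{\tau}\}$.

Now let $T\sim F$ and $u=2^{-T}$, and let $T'=-\log u_{i}$ with conditional
probability $u_{i}/u$. Then $\mathbf{E}[T'-T\,|\,T]$ is the entropy just
bounded, and
$\mathbf{E}[2^{T'}\phi(2^{-T'})\,|\,T]=\sum_{i}\phi(u_{i})/u\le\phi(u)/u$.
Take $F'$ to be the distribution of $T'$.
\end{IEEEproof}

\section{Removing the Additive Gap}

Fractional aggregation determines the cost of dividing any random variable,
up to an error that is exponentially small in the min-entropy per piece.

\begin{thm}\label{thm:exact}
For any $X$ and $n\ge1$, with $h:=H_{\infty}(X)/n$,
\[
\Ln(X)\le\Hn(X)\le\Ln(X)+C(1+h)^{4}2^{-h}.
\]
\end{thm}

The proof rests on a packing lemma, in which we call the atoms of one pmf
\emph{items} and those of the other \emph{bins}. The lemma is proved in
Appendix \ref{app:packing}.

\begin{lem}\label{lem:packing}
There is a universal $C_{1}\ge1$ with the following property. Let $(u_{z})$
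be finitely many positive numbers with sum at most $1$, and let $p$ be a pmf
with largest entry $\mu$. Suppose that
$\sum_{z}\phi(u_{z})\le\sum_{x}\phi(p(x))$ for all $\phi\in\Phi$. Then there
is a nonnegative matrix $\pi$ with $\sum_{x}\pi(z,x)=u_{z}$ and
$\sum_{z}\pi(z,x)\le p(x)$ such that:
\begin{enumerate}
\item $\pi(z,x)>0$ implies $p(x)>u_{z}/2$.
\item Call $z$ \emph{split} if its row has more than one nonzero entry. For
all $w,\lambda\in(0,1]$, the number of split items with $u_{z}\ge w$ is at
most $C_{1}\log^{2}(2/w)\,\mu^{1-\lambda}w^{-1+\lambda/2}$.
\end{enumerate}
\end{lem}

We cannot simply cut the split items, since that would destroy the product
structure. Instead, we prepare a few cuttable atoms in each factor, and
exchange the split items with their products. We say that a number is in
\emph{class} $k$ if it lies in $(2^{-k-1},2^{-k}]$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}]
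The lower bound follows from the aggregation property. For the upper bound,
let $F^{*n}\fa F_{\iota_{X}}$ with $E(F)<\infty$. By the dominance property,
$F$ is supported on $[h,\infty)$. Let $r$ be given by Proposition
\ref{prop:pmf}. Its atoms are at most $2^{-h}$, so they lie in the classes
$k\ge\lfloor h\rfloor$. Put $h_{1}:=\max\{h,1\}$, $\lambda:=1/h_{1}$, and
\[
d_{k}:=\left\lceil C_{1}(k+2)^{2}\,2^{1-h_{1}}\,2^{(k+1)(1-\lambda/2)}\right\rceil .
\]
Since $\sum_{k\ge0}(k+5)^{3}2^{-\lambda k/2}\le Ch_{1}^{4}$, we have
\begin{equation}
\sum_{k\ge\lfloor h\rfloor}(k+5)d_{k}2^{-k}\le C(1+h)^{4}2^{-h}.\label{eq:budget}
\end{equation}

\emph{Step 1: the distribution of a piece.} We process the classes
$k=\lfloor h\rfloor,\lfloor h\rfloor+1,\ldots$ in turn. If class $k$
currently has fewer than $d_{k}$ atoms, cut each of them in half. Otherwise,
cut each of its $d_{k}$ largest atoms into a piece equal to the $d_{k}$-th
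largest atom and a remainder, and \emph{mark} these $d_{k}$ equal pieces.
Halves and nonzero remainders fall in later classes. Stage $k$ cuts a mass
of at most $d_{k}2^{-k}$, and adds at most that many bits. These masses are
summable, so by the Borel--Cantelli lemma the mass that is cut infinitely
often is zero. We obtain a pmf $r'\sqsubseteq r$ in which every nonempty
class $k$ has $d_{k}$ marked atoms, all equal to the largest atom of the
class.

Obtain $\hat{r}$ from $r'$ by cutting each marked atom of class $k$ in the
proportions $\mathrm{Geom}(2^{-k-2})$. As
$H(\mathrm{Geom}(1/L))\le\log(eL)$, \eqref{eq:budget} gives
$H(\hat{r})\le E(F)+C(1+h)^{4}2^{-h}$. It remains to prove that
$\hat{r}^{\times n}\sqsubseteq p_{X}$.

\emph{Step 2: exchanges.} For $\mathbf{k}=(k_{1},\ldots,k_{n})$, let
\emph{box} $\mathbf{k}$ consist of the atoms of $(r')^{\times n}$ whose
$i$-th coordinate is in class $k_{i}$ for each $i$. Call an atom
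\emph{fully marked} if all its coordinates are marked. A nonempty box has
$\prod_{i}d_{k_{i}}$ fully marked atoms, and no atom of the box is larger
than they are.

Fix $K$, and take as items the atoms in the boxes with all $k_{i}\le K$.
Since $F_{r'}^{*n}\fa F^{*n}\fa F_{\iota_{X}}$, Lemma \ref{lem:packing}
applies with $p=p_{X}$, and $\mu^{1-\lambda}=2^{n(1-h_{1})}$. An item of
size $w$ in box $\mathbf{k}$ has $w>\prod_{i}2^{-k_{i}-1}$, and hence
$\log(2/w)\le\prod_{i}(k_{i}+2)$. Therefore
\begin{equation}
\#\{\text{split items of size at least }w\}\le\prod_{i=1}^{n}d_{k_{i}}.\label{eq:count}
\end{equation}
Moreover, all rows of box $\mathbf{k}$ are supported on the set
$B_{\mathbf{k}}$ of bins with $p_{X}(x)>\prod_{i}2^{-k_{i}-2}$, and
$|B_{\mathbf{k}}|\le\prod_{i}2^{k_{i}+2}$.

Go through the split items that are not fully marked, in non-increasing
order of size. For each such $z$, choose as its partner a fully marked item
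$z'$ of the same box that is not split and has not been chosen before. This
is possible by \eqref{eq:count}. Indeed, each unavailable candidate is split
or is the partner of an earlier item, so the unavailable candidates
correspond to distinct split items, other than $z$, of size at least
$u_{z}$.

If $z'$ lies in bin $x$, put all of $z$ in bin $x$. Give $z'$ the former row
of $z$, together with the amount $u_{z'}-u_{z}\ge0$ in bin $x$. Row and
column sums do not change, and both rows remain supported on
$B_{\mathbf{k}}$. After these exchanges, only fully marked items are split.

\emph{Step 3: the function $f$.} Every pmf with at most $L$ atoms is an
aggregation of $\mathrm{Geom}(1/L)$. To see this, put each geometric atom in
turn in the bin with the most free space. It fits, because it equals $1/L$
of the total free space. By generating coordinates one at a time from their
conditional distributions, we see that every pmf with at most
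$\prod_{i}L_{i}$ atoms is an aggregation of
$\mathrm{Geom}(1/L_{1})\times\cdots\times\mathrm{Geom}(1/L_{n})$.

Taking $L_{i}=2^{k_{i}+2}$, we can assign the atoms of $\hat{r}^{\times n}$
that come from a fully marked item so as to reproduce its row exactly. The
atoms that come from any other item go to the bin of that item. Thus, for
every $K$, the atoms that come from the boxes with all $k_{i}\le K$ can be
assigned without overfilling a bin. Each atom fits in only finitely many
bins, so a diagonal argument as $K\to\infty$ gives such an assignment of all
the atoms. Both total masses are $1$, so every bin is filled exactly.
\end{IEEEproof}
\medskip

If $F_{\iota_{X}}=F^{*n}$, then $\Ln(X)=H(X)/n$. This gives the following
corollary, which covers the spectral negative binomial distributions of
\cite{li}.

\begin{cor}
If $F_{\iota_{X}}$ is an $n$-fold convolution power, and in particular if
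$X$ is SID, then $\Delta_{n}(X)\le Cn(1+h)^{4}2^{-h}$, where
$h=H_{\infty}(X)/n$.
\end{cor}

The exponential factor is optimal, already for uniform random variables.

\begin{prop}
Let $n,k\ge2$, and let $X$ be uniform on $\lfloor(k+1/2)^{n}\rfloor$ values.
Then $\Hn(X)\ge\Ln(X)+2^{-h-1}$, where $h=H_{\infty}(X)/n$.
\end{prop}
\begin{IEEEproof}
We have $\Ln(X)=h$ and $2^{h}=k+\beta$ with $\beta\in[1/4,1/2]$. If
$r^{\times n}\sqsubseteq p_{X}$, then all atoms of $r$ are at most $2^{-h}$.
Hence $r$ is majorized by $(2^{-h},\ldots,2^{-h},\beta2^{-h})$, whose
entropy is $h+2^{-h}\beta\log(1/\beta)\ge h+2^{-h-1}$.
\end{IEEEproof}
\medskip

The same argument gives $\Hn(X)\ge\Hb(2^{-h})$ for any $X$ with $h\le1$.
Hence $\Delta_{n}(X)\to\infty$ as $n\to\infty$ for every fixed non-constant
$X$, and lossless division requires some restriction on the number of
pieces.

\section{Approximate Roots of Convolution Powers}

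In this section and the next, we write $t:=m/n$.

\begin{thm}\label{thm:kolmogorov}
For any distribution $F$ on $\mathbb{R}$ and $m,n\ge1$, there is a
distribution $G$ with
\[
\dU(F^{*m},G^{*n})\le Cne^{-c\sqrt{t}}.
\]
\end{thm}

We need two lemmas. The first says that if two consecutive powers of $F$
overlap after a shift, then $F$ has an approximate power of every large
order. The idea is to raise both powers to fractional exponents with an
integer sum. In the binomial expansion, their common part then appears only
with integer exponents, and the coefficients that matter are positive.

\begin{lem}\label{lem:root}
Let $F$ be a distribution on $\mathbb{R}$, $k\ge1$ and $y\in\mathbb{R}$.
Suppose that a nonnegative measure $\kappa$ of mass $\omega>0$ satisfies
$\kappa\le F^{*k}$ and $\kappa\le F^{*(k-1)}*\delta_{y}$. Then for any
$m,n$, there is a nonnegative measure $G_{0}$ with
\[
G_{0}^{*n}\le F^{*m},\qquad G_{0}(\mathbb{R})\ge1-2(1-\omega)^{\lfloor t/(2k-1)\rfloor}.
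\]
\end{lem}
\begin{IEEEproof}
For real $a\ge0$ and $d:=\lfloor a\rfloor$, let
$T_{a}(x):=\sum_{i=0}^{d}\binom{a}{i}x^{i}$. Its coefficients are positive.
We first show that, if $na$ is an integer, then
\begin{equation}
T_{a}(x)^{n}\le(1+x)^{na}\quad\text{coefficientwise}.\label{eq:coef}
\end{equation}
The coefficient of $x^{i}$ in $(1+x)T_{a}'$ is $a\binom{a}{i}$ for $i<d$,
and $d\binom{a}{d}$ for $i=d$. Hence $(1+x)T_{a}'\le aT_{a}$, and therefore
$(1+x)(T_{a}^{n})'\le naT_{a}^{n}$, coefficientwise. The coefficients
$b_{i}$ of $T_{a}^{n}$ thus satisfy $b_{0}=1$ and
$(i+1)b_{i+1}\le(na-i)b_{i}$, and they vanish for $i>na$. Induction gives
$b_{i}\le\binom{na}{i}$.

Next we show that, for $0\le q<1$,
\begin{equation}
g_{a}(q):=\sum_{i=0}^{d}\binom{a}{i}q^{i}(1-q)^{a-i}\ge1-q^{d+1}.\label{eq:mass}
\end{equation}
If $a=d$, then $g_{a}=1$. Otherwise $g_{a}(0)=1$, $g_{a}(1)=0$, and the
derivative telescopes to
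$g_{a}'(q)=-(a-d)\binom{a}{d}q^{d}(1-q)^{a-d-1}$. Since $a-d-1<0$,
\[
1-g_{a}(q)=q^{d+1}(a-d)\binom{a}{d}\int_{0}^{1}v^{d}(1-qv)^{a-d-1}dv\le q^{d+1}(1-g_{a}(1))=q^{d+1}.
\]

We now construct $G_{0}$. We may assume $y=0$, by shifting $F$ by $-y$ and
shifting the resulting measure by $ty$. Write $F^{*(k-1)}=\kappa+\rho_{0}$
and $F^{*k}=\kappa+\rho_{1}$, where $\rho_{0},\rho_{1}$ are nonnegative and
have mass $1-\omega$. Let $M:=\lfloor t/(2k-1)\rfloor$. If $M=0$, take
$G_{0}=0$. Otherwise, put
\[
\theta:=t-\lfloor t\rfloor,\qquad a_{0}:=M-\theta,\qquad a_{1}:=M+\theta,\qquad\ell:=\lfloor t\rfloor-(2k-1)M.
\]
Then $na_{0}$, $na_{1}$ and $\ell$ are nonnegative integers,
$a_{0}+a_{1}=2M$, and $\ell+(k-1)a_{0}+ka_{1}=t$. Define
\[
G_{0}:=F^{*\ell}*\sum_{i=0}^{\lfloor a_{0}\rfloor}\sum_{j=0}^{\lfloor a_{1}\rfloor}\binom{a_{0}}{i}\binom{a_{1}}{j}\,\kappa^{*(2M-i-j)}*\rho_{0}^{*i}*\rho_{1}^{*j}.
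\]
Expanding the $n$-th power and using \eqref{eq:coef} for $a_{0}$ and
$a_{1}$, we get
\begin{align*}
G_{0}^{*n} & \le F^{*n\ell}*\sum_{i=0}^{na_{0}}\sum_{j=0}^{na_{1}}\binom{na_{0}}{i}\binom{na_{1}}{j}\,\kappa^{*(2Mn-i-j)}*\rho_{0}^{*i}*\rho_{1}^{*j}\\
 & =F^{*n\ell}*(\kappa+\rho_{0})^{*na_{0}}*(\kappa+\rho_{1})^{*na_{1}}\\
 & =F^{*m}.
\end{align*}
The mass of $G_{0}$ is $g_{a_{0}}(1-\omega)g_{a_{1}}(1-\omega)$, which is at
least $1-2(1-\omega)^{M}$ by \eqref{eq:mass}.
\end{IEEEproof}
\medskip

The second lemma produces the overlap. If a sum of $k$ terms takes few
values, then it carries little information about any single term.

\begin{lem}\label{lem:overlap}
Suppose that $F^{*k}(A)\ge1/4$ for a finite set $A$ with
$32\ln(|A|+1)\le k$. Then the hypothesis of Lemma \ref{lem:root} holds for
this $k$, some $y$ and some $\omega\ge1/8$.
\end{lem}
\begin{IEEEproof}
Let $T_{1},\ldots,T_{k}$ be i.i.d. with distribution $F$. Let $W$ be their
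sum if the sum is in $A$, and an erasure symbol otherwise. By independence
and symmetry, $kI(T_{1};W)\le I(T_{1},\ldots,T_{k};W)\le\log(|A|+1)$. Hence,
for some $y$, the relative entropy of $P_{W|T_{1}=y}$ with respect to
$P_{W}$ is at most $1/32$ nats. By Pinsker's inequality, their total
variation distance is at most $1/8$. On $A$, these two distributions agree
with $F^{*(k-1)}*\delta_{y}$ and $F^{*k}$ respectively. Their pointwise
minimum on $A$ is a measure $\kappa$ of mass at least $1/4-1/8$.
\end{IEEEproof}
\medskip

We will apply the two lemmas with $k=\lceil\sqrt{t}\rceil$. The mass missing
from $G_{0}$ is then at most
\begin{equation}
\varepsilon_{t}:=2(7/8)^{\lfloor t/(2k-1)\rfloor}\le Ce^{-c\sqrt{t}}.\label{eq:eps}
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:kolmogorov}]
Let $k:=\lceil\sqrt{t}\rceil$ and $\eta:=2^{-k/200}$. We may assume that $t$
exceeds a large universal constant and that $n\le1/\eta$, since otherwise
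the claimed bound is at least $1$ for suitable $C,c$. Then
$m\le k^{2}/\eta$.

We first find $F'$ such that $\dU(F^{*m},(F')^{*m})\le\eta$ and $(F')^{*m}$
has an atom of mass at least $\eta/(4m)$. Recall that L\'evy's concentration
function $Q(s):=\max_{x}F^{*m}([x,x+s])$, $s\ge0$, is non-decreasing and
right-continuous, and tends to $1$. Let $s$ be the smallest number with
$Q(s)\ge\eta$. If $s=0$, take $F'=F$. Otherwise, obtain $F'$ by rounding
down to multiples of $s/(2m)$. This lowers a sum of $m$ terms by at most
$s/2$, so its cdf changes by at most $Q(s/2)<\eta$. With probability at
least $\eta$, the rounded sum lies in a fixed interval of length $3s/2$,
which contains at most $3m+1\le4m$ lattice points. This gives the atom.

Let $q_{j}$ be the mass of the largest atom of $(F')^{*j}$. This sequence is
non-increasing, $q_{0}=1$, and $q_{m}\ge\eta^{2}/(4k^{2})\ge2^{-k/50}$.
Since $\lfloor m/k\rfloor\ge k/50$, there is $j\le m-k$ with
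$q_{j+k}\ge q_{j}/2$. Let $x$ be a point where $(F')^{*(j+k)}$ has mass
$q_{j+k}$, and let
\[
A:=\big\{v\in\mathbb{R}:\,(F')^{*j}\{x-v\}\ge q_{j}/4\big\}.
\]
Then
\[
\frac{q_{j}}{2}\le\int(F')^{*j}\{x-v\}\,d(F')^{*k}(v)\le q_{j}\,(F')^{*k}(A)+\frac{q_{j}}{4},
\]
so $(F')^{*k}(A)\ge1/4$. Also $|A|\le4/q_{j}\le4\cdot2^{k/50}$, so
$32\ln(|A|+1)\le k$.

Lemmas \ref{lem:root} and \ref{lem:overlap} give $G_{0}$ of mass at least
$1-\varepsilon_{t}>0$ with $G_{0}^{*n}\le(F')^{*m}$. Let
$G:=G_{0}/G_{0}(\mathbb{R})$. Both $G^{*n}$ and $(F')^{*m}$ are at least
$G_{0}^{*n}$, so $\dTV(G^{*n},(F')^{*m})\le n\varepsilon_{t}$. Hence
$\dU(F^{*m},G^{*n})\le\eta+n\varepsilon_{t}$.
\end{IEEEproof}

\section{Lossless Division of IID Sequences}

To divide information, we need a root that is correct in the order $\fa$.
This is a constraint on the whole distribution, including its tails.

\begin{thm}\label{thm:onesided}
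For any $F\in\mathcal{P}_{+}$ with finite mean and $m,n\ge1$, there is
$G\in\mathcal{P}_{+}$ with $G^{*n}\fa F^{*m}$ and
\[
E(G)\le tE(F)+Cne^{-c\sqrt{t}}\,(1+E(F)).
\]
\end{thm}

By the dominance property and a rescaling to $E(F)=1$, this implies a
counterpart of Li's one-sided uniform theorem. For any i.i.d.
$T_{1},\ldots,T_{m}\ge0$ with finite mean, there are i.i.d.
$S_{1},\ldots,S_{n}\ge0$ and a coupling with
$\sum_{j}S_{j}\ge\sum_{i}T_{i}$ almost surely and
\[
\mathbf{E}\bigg[\sum_{j=1}^{n}S_{j}-\sum_{i=1}^{m}T_{i}\bigg]\le Cn^{2}e^{-c\sqrt{m/n}}\,\mathbf{E}[T_{1}].
\]

The following lemma supplies the mass that is missing in Lemma
\ref{lem:root}.

\begin{lem}\label{lem:complete}
Let $P\in\mathcal{P}_{+}$ have finite mean. Let $G_{0}$ be a nonnegative
measure of mass $1-\varepsilon$ with $G_{0}^{*n}\le P$, where
$n\varepsilon\le1/2$. Then there is $G\in\mathcal{P}_{+}$ with
$G^{*n}\fa P$ and
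\[
nE(G)-E(P)\le2n\varepsilon\,(2+E(P)).
\]
\end{lem}
\begin{IEEEproof}
Since $G_{0}^{*n}\le P$, the measure $G_{0}$ is supported on $[0,\infty)$
and has a finite first moment. If $\varepsilon=0$, take $G=G_{0}$.
Otherwise, write $P=G_{0}^{*n}+\gamma R$, where $R\in\mathcal{P}_{+}$ and
$\gamma:=1-(1-\varepsilon)^{n}\le n\varepsilon$. Let
$G:=G_{0}+\varepsilon R*\Gamma$, which has finite mean. Then
\[
G^{*n}=G_{0}^{*n}+\gamma\,R*V*\Gamma,\qquad\text{where}\quad V:=\frac{\varepsilon}{\gamma}\sum_{j=0}^{n-1}G_{0}^{*j}*G^{*(n-1-j)}\in\mathcal{P}_{+}.
\]
The absorption and convolution properties give $R*V*\Gamma\fa R$. Hence
$G^{*n}\fa P$, by linearity of $\langle\cdot,\phi\rangle$. Since
$\gamma V\le n\varepsilon G^{*(n-1)}$, the difference $D:=nE(G)-E(P)$
satisfies
\[
D=\gamma(2+E(V))\le n\varepsilon(2+nE(G))=n\varepsilon(2+E(P)+D).
\]
The result follows from $n\varepsilon\le1/2$.
\end{IEEEproof}
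\medskip

\begin{IEEEproof}[Proof of Theorem \ref{thm:onesided}]
Let $B:=1+E(F)$ and $k:=\lceil\sqrt{t}\rceil$. By Proposition
\ref{prop:basic}, the choice $G=F^{*\lceil t\rceil}*\Gamma$ always satisfies
$G^{*n}\fa F^{*m}$, and its mean is at most $tE(F)+2B$. In view of
\eqref{eq:eps}, this proves the theorem if $t$ is below a universal constant
or $n\varepsilon_{t}>1/2$. Assume that neither holds.

Apply Proposition \ref{prop:grid} with $\tau:=e^{-k/64}B$. Since $B\ge1$, we
get $F'\fa F$ with
\[
E(F')\le E(F)+4e^{-k/128}B\le5B.
\]
Let $A$ be the set of multiples of $\tau$ in $[0,10kB]$. By Markov's
inequality, $(F')^{*k}(A)\ge1/2$. Also $|A|\le10ke^{k/64}+1$, so
$32\ln(|A|+1)\le k$. Lemmas \ref{lem:root}, \ref{lem:overlap} and
\ref{lem:complete} give $G$ with $G^{*n}\fa(F')^{*m}\fa F^{*m}$ and
\[
E(G)\le tE(F)+4te^{-k/128}B+2\varepsilon_{t}(2+5ntB).
\]
The factors $t$ are absorbed by decreasing $c$.
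\end{IEEEproof}
\medskip

We can now prove the main result.

\begin{thm}\label{thm:iid}
For any $Y$ and $m,n\ge1$, with $h:=mH_{\infty}(Y)/n$,
\begin{equation}
\Delta_{n}(Y^{m})\le Cn^{2}e^{-c\sqrt{m/n}}(1+H(Y))+Cn(1+h)^{4}2^{-h}.\label{eq:iid}
\end{equation}
In particular, \eqref{eq:main} holds whenever $H_{\infty}(Y)\ge1$. Moreover,
for every $Y$ there are $C_{Y},c_{Y}>0$ such that, for all $m,n$,
\begin{equation}
\Delta_{n}(Y^{m})\le C_{Y}n^{2}e^{-c_{Y}m/n}.\label{eq:fixed}
\end{equation}
\end{thm}
\begin{IEEEproof}
The spectrum of $Y^{m}$ is $F_{\iota_{Y}}^{*m}$, so Theorem
\ref{thm:onesided} bounds $\Ln(Y^{m})$. Theorem \ref{thm:exact} then gives
\eqref{eq:iid}. If $H_{\infty}(Y)\ge1$, then $h\ge t$ and $H(Y)\ge1$, and
\eqref{eq:main} follows.

For \eqref{eq:fixed}, we may assume that $Y$ is not constant, so that
$y:=H_{\infty}(Y)>0$. Lemma \ref{lem:root} applies to $F_{\iota_{Y}}$ with
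$k=1$ and $\kappa=2^{-y}\delta_{y}$. The missing mass is at most
$\varepsilon:=2(1-2^{-y})^{\lfloor t\rfloor}$. If $n\varepsilon>1/2$, then
padding gives $\Delta_{n}(Y^{m})\le nH(Y)\le2n^{2}\varepsilon H(Y)$.
Otherwise, Lemma \ref{lem:complete} and Theorem \ref{thm:exact} give
\[
\Delta_{n}(Y^{m})\le2n\varepsilon(2+ntH(Y))+Cn(1+ty)^{4}2^{-ty}.
\]
Both bounds imply \eqref{eq:fixed}.
\end{IEEEproof}

\section{Optimality of the Uniform Rate}

Although the loss decays exponentially for each fixed source, the square
root in the uniform bounds cannot be removed.

\begin{thm}\label{thm:converse}
Suppose that $n<m$ and that $n$ does not divide $m$.
\begin{enumerate}
\item There is a distribution $F$ such that
$\dU(F^{*m},G^{*n})\ge e^{-C\sqrt{m\log m}}$ for every distribution $G$ on
$\mathbb{R}$.
\item There is $Y$ with $1\le H_{\infty}(Y)\le H(Y)\le e^{C\sqrt{m\log m}}$
and $\Delta_{n}(Y^{m})\ge1$.
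\end{enumerate}
\end{thm}

The example is a distribution whose sums reveal how often each value has
occurred. A root would have to use some value a fractional number of times,
and a winding number detects this.

\begin{lem}\label{lem:winding}
Let $m,n$ be as in Theorem \ref{thm:converse}, $K\ge4$ and $b:=4m^{2}$. Let
$F$ be uniform on $\{b,b^{2},\ldots,b^{K}\}$. If $T_{1},\ldots,T_{n}$ are
i.i.d. real random variables, coupled in any way with $S\sim F^{*m}$, then
\[
\mathbf{P}\big(|T_{1}+\cdots+T_{n}-S|>1\big)\ge\varepsilon_{0}:=\frac{(1-2/K)^{m}}{2(n+1)}.
\]
\end{lem}
\begin{IEEEproof}
Suppose that the probability is $\varepsilon<\varepsilon_{0}$. For
$v\in\mathbb{Z}^{K}$, let $\sigma(v):=\sum_{i}v_{i}b^{i}$. If $v\ne0$ and
all $|v_{i}|<b$, then $\sigma(v)$ is a nonzero multiple of $b$, as one sees
from the first nonzero coordinate. Let $\mathcal{N}$ be the set of
nonnegative $v\in\mathbb{Z}^{K}$ with coordinate sum $m$. Then $S=\sigma(N)$
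for a unique $N\in\mathcal{N}$, and each $N_{i}$ is binomial with parameters
$m$ and $1/K$.

By conditioning on $T_{2}+\cdots+T_{n}$, we find $a\in\mathbb{R}$ such that
$T_{1}+a$ is within distance $1$ of $\sigma(\mathcal{N})$ with probability
at least $1-\varepsilon$. Let $V_{j}\in\mathcal{N}$ minimize
$|T_{j}+a-\sigma(V_{j})|$, with a fixed rule for ties. The vectors
$V_{1},\ldots,V_{n}$ are i.i.d. With probability at least
$1-(n+1)\varepsilon>0$, the vector $W:=\sum_{j}V_{j}-N$ satisfies
$|\sigma(W)-na|\le n+1$.

The coordinates of $W$ lie in $[-m,nm]$, and $b$ exceeds both $(n+1)m$ and
$2(n+1)$. Hence only one possible value $w$ of $W$ satisfies this
inequality. Its coordinate sum $nm-m$ is not divisible by $n$, so some
$w_{i}$ is not divisible by $n$.

Let $g(z):=\mathbf{E}[z^{V_{1,i}}]$, where $V_{j,i}$ is the $i$-th
coordinate of $V_{j}$. We have $\sum_{j}V_{j,i}=w_{i}+N_{i}$ except with
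probability at most $(n+1)\varepsilon$. Therefore, on the unit circle,
\[
\left|g(z)^{n}-z^{w_{i}}\Big(1-\frac{1}{K}+\frac{z}{K}\Big)^{m}\right|\le2(n+1)\varepsilon<\Big(1-\frac{2}{K}\Big)^{m}\le\left|z^{w_{i}}\Big(1-\frac{1}{K}+\frac{z}{K}\Big)^{m}\right|.
\]
The two closed curves thus avoid $0$ and have the same winding number about
it. The winding number of $g^{n}$ is a multiple of $n$, and that of the
other curve is $w_{i}$. This is a contradiction.
\end{IEEEproof}
\medskip

\begin{IEEEproof}[Proof of Theorem \ref{thm:converse}]
Use Lemma \ref{lem:winding} with $K:=\lceil\sqrt{m/\log m}\rceil+3$. Since
$(1-2/K)^{m}\ge e^{-4m/K}$, the numbers $1/\varepsilon_{0}$, $b^{K}$ and
$(m+1)^{K}$ are all at most $e^{C\sqrt{m\log m}}$.

A maximal coupling gives $\dTV(F^{*m},G^{*n})\ge\varepsilon_{0}$. The
distribution $F^{*m}$ is supported on at most $(m+1)^{K}$ points, and at
each of them the two masses differ by at most $2\dU(F^{*m},G^{*n})$. Hence
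$\varepsilon_{0}\le2(m+1)^{K}\dU(F^{*m},G^{*n})$, which proves the first
part.

For the second part, let $\Lambda:=\lceil1/\varepsilon_{0}\rceil$. Let $Y$
consist of a uniform index $I\in\{1,\ldots,K\}$ and $\Lambda b^{I}$ fair
bits. Then $\iota_{Y}(Y)=\log K+\Lambda b^{I}$, which gives the stated
bounds on the entropies. Suppose that $Y^{m}=f(Z_{1},\ldots,Z_{n})$ with
i.i.d. pieces, and put
\[
T_{j}:=\frac{\iota_{Z_{j}}(Z_{j})-(m/n)\log K}{\Lambda},\qquad S:=\frac{\iota_{Y^{m}}(Y^{m})-m\log K}{\Lambda}.
\]
Then $S\sim F^{*m}$ and $\sum_{j}T_{j}\ge S$. By Lemma \ref{lem:winding},
the loss is
$\Lambda\mathbf{E}[\sum_{j}T_{j}-S]\ge\Lambda\varepsilon_{0}\ge1$.
\end{IEEEproof}
\medskip

For fixed $n$, the exponents in our upper and lower bounds differ by a
factor of order $\sqrt{\log m}$. We do not know which of them is sharp.

\appendix

\subsection{Rounding Along Three Orders}

The following is a form of the bound of Bohus \cite{bohus}.

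\begin{claim}\label{claim:bohus}
Given $M\ge1$ numbers in $[0,1]$ and three total orders on their indices,
one can round the numbers to $\{0,1\}$ so that the sum over every initial
segment of each order changes by at most $5(1+\log M)$.
\end{claim}
\begin{IEEEproof}
Suppose that $M'$ of the numbers are not yet integers. In each order, group
them into consecutive blocks of six, leaving at most five at the end.
Requiring each block to keep its sum imposes at most $M'/2$ linear equations
on $[0,1]^{M'}$. Move to a vertex of the resulting polytope. It has at most
$M'/2$ non-integer coordinates, and the sum over any initial segment changes
by at most $5$. After at most $1+\log M$ rounds, all the numbers are
integers.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:packing}}\label{app:packing}

We discard the bins that are smaller than every item, which leaves finitely
many. There are fewer than $2^{k+1}$ items, and fewer than $2^{k+1}$ bins,
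in the classes $0,\ldots,k$. Below, $k$ denotes a class of items and $l$ a
nonempty class of bins. Let $\mu_{k}:=\min\{\mu,2^{-k/2}\}$.

\emph{Step 1: a fractional packing.} A \emph{configuration} for bin $x$ is a
nonnegative integer vector $\nu=(\nu_{z})$ with
$\sum_{z}\nu_{z}u_{z}\le p(x)$. We claim that there are random
configurations $\nu^{x}$ with $\sum_{x}\mathbf{E}[\nu_{z}^{x}]=1$ for every
$z$. Otherwise, the separating hyperplane theorem gives real numbers $y_{z}$
with $\sum_{z}y_{z}>\sum_{x}\phi(p(x))$, where
\[
\phi(v):=\max\Big\{\sum_{z}\nu_{z}y_{z}:\,\nu_{z}\in\mathbb{Z}_{\ge0},\ \sum_{z}\nu_{z}u_{z}\le v\Big\}.
\]
This function is in $\Phi$, vanishes on the discarded bins, and satisfies
$\phi(u_{z})\ge y_{z}$. That contradicts the hypothesis.

Define
\[
\alpha_{l}(z):=\sum_{x\text{ in class }l}\mathbf{E}[\nu_{z}^{x}],\qquad V_{k,l}:=\sum_{z\text{ in class }k}\alpha_{l}(z)u_{z}.
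\]
Then $V_{k,l}=0$ unless $l\le k$. The sum $\sum_{l}V_{k,l}$ is the total
size of the items of class $k$, and $\sum_{k}V_{k,l}$ is at most the total
size of the bins of class $l$. We will pack some of the items whole, so that
the total size $S_{k,l}$ of the class-$k$ items in class-$l$ bins satisfies
\begin{equation}
S_{k,l}\le V_{k,l},\qquad\sum_{l}(V_{k,l}-S_{k,l})\le C(k+1)^{2}\mu_{k}.\label{eq:goal}
\end{equation}
Call a pair $(k,l)$ \emph{near} if $l\le k\le2l$, and \emph{far} if $k>2l$.

\emph{Step 2: intervals for near pairs.} Fix $l$, and delete the items of
classes above $2l$ from the configurations of the class-$l$ bins. The
probabilities of these configurations satisfy one normalization for each
bin, and one equation for each remaining $\alpha_{l}(z)$. By passing to a
basic solution, we may assume that at most $2^{l+1}+2^{2l+1}$ pairs of a bin
and a configuration have positive probability. Each such configuration has
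fewer than $2^{l+1}$ items, counted with multiplicity.

Lay out the items of each such configuration as consecutive intervals
$[s,s')$, starting from $0$. Label each interval by its item, and give it
the probability of the configuration as its weight. There are at most
$2^{3l+3}$ intervals. The intervals labeled $z$ have total weight
$\alpha_{l}(z)$. Those containing a point $s$ have total weight at most
$N(s)$, the number of class-$l$ bins with $p(x)>s$.

Fix an ordering of all items by non-increasing size, the same for all $l$.
Apply Claim \ref{claim:bohus} to the weights, ordered by left endpoint, by
right endpoint and by label. The error is at most $D_{l}:=5(3l+4)$. Call an
interval \emph{selected} if its weight is rounded to $1$. Taking differences
of initial segments gives two facts:
\begin{enumerate}
\item Each point $s$ lies in at most $N(s)+2D_{l}$ selected intervals.
\item For any run $I$ of consecutive items of classes at most $2l$, the
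number of selected intervals with label in $I$ is within $2D_{l}$ of
$\sum_{z\in I}\alpha_{l}(z)$.
\end{enumerate}
By the second fact and summation by parts, if $(k,l)$ is near, then the
selected intervals with labels of class $k$ have total length at least
$V_{k,l}-2D_{l}2^{-k}$.

Add $2D_{l}$ \emph{auxiliary} bins of size $2^{-l}$. We distribute the
selected intervals among the class-$l$ bins and the auxiliary bins, in
non-increasing order of right endpoint. When we reach $[s,s')$, every
earlier interval that meets it contains the points just to the left of $s'$.
By the first fact, there are fewer such intervals than bins of size at least
$s'$. So we can put $[s,s')$ in a bin of size at least $s'$ that holds none
of them. In the end, the intervals in each bin are disjoint, and their total
length is at most the size of the bin.

\emph{Step 3: filling the intervals.} Fix $k$, and number the items of class
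$k$ as $1,\ldots,J$ in the fixed ordering. Consider the selected intervals
with these labels, from all $l$ such that $(k,l)$ is near. By the second
fact, at most $|I|+D$ of them have labels in any run $I$, where
$D:=2\sum_{l\le k}D_{l}\le C(k+1)^{2}$.

For $z=1,\ldots,J$, add the intervals labeled $z$ to a queue. Then, if the
queue is not empty, remove one interval and place item $z$ in it. The item
fits, since the sizes are non-increasing. The length $q_{z}$ of the queue
after step $z$ is at most $D$, as we see by counting from the last time the
queue was empty. With $u_{J+1}:=0$, the total unused length in all these
intervals is
\[
\sum_{z=1}^{J}q_{z}(u_{z}-u_{z+1})\le D2^{-k}.
\]
Now unpack the items in auxiliary bins. For each $l$, their total size is at
most $2D_{l}2^{-l}$. If $S_{k,l}>V_{k,l}$, unpack further items, one at a
time, until $S_{k,l}\le V_{k,l}$. In this case the remaining difference is
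at most $2^{-k}$. Every near pair has $2^{-k}\le2^{-l}\le2\mu_{k}$. Hence,
if $k$ belongs to some near pair,
\[
\sum_{l:\,(k,l)\text{ near}}(V_{k,l}-S_{k,l})\le D2^{-k}+\sum_{l:\,(k,l)\text{ near}}\big(2D_{l}2^{-k}+2D_{l}2^{-l}+2^{-k}\big)\le C(k+1)^{2}\mu_{k}.
\]

\emph{Step 4: far pairs.} After Step 3 has been carried out for every $k$,
we have $S_{k,l}\le V_{k,l}$ for all pairs. Suppose that a far pair has
$V_{k,l}-S_{k,l}\ge2^{l+1-k}$. Then some item of class $k$ is unpacked. The
class-$l$ bins have total free space at least $V_{k,l}-S_{k,l}$, so one of
them has free space at least $2^{-k}$. Put the item there, which preserves
$S_{k,l}\le V_{k,l}$. When this can no longer be done, the far pairs
contribute at most $\sum_{l<k/2}2^{l+1-k}\le4\cdot2^{-k/2}$ to the sum in
\eqref{eq:goal}. If $k$ belongs to a far pair, then
$2^{-k/2}<2^{-l}<2\mu$, so this contribution is at most $8\mu_{k}$. This
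proves \eqref{eq:goal}.

\emph{Step 5: the remaining items.} The unpacked items of class $k$ have
total size $\sum_{l}(V_{k,l}-S_{k,l})$. Spread them fractionally over the
free space, sending the amount $V_{k,l}-S_{k,l}$ to the bins of class $l$.
There is enough space, by the bound on $\sum_{k}V_{k,l}$. This defines
$\pi$. An item of class $k$ uses only bins of classes $l\le k$, which gives
the first property.

Only unpacked items can be split. By \eqref{eq:goal} and
$\mu_{k}\le\mu^{1-\lambda}2^{-\lambda k/2}$, class $k$ has at most
$C(k+1)^{2}\mu^{1-\lambda}2^{k(1-\lambda/2)}$ split items. Items of size at
least $w$ lie in the classes $k\le\log(1/w)$. Summing over these classes,
and using $1-\lambda/2\ge1/2$, gives the second property.
\hfill$\blacksquare$

\end{document}
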